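\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\renewcommand{\div}{\operatorname{div}}
\newcommand{\dev}{\operatorname{dev}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\en}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\jump}[1]{[\![#1]\!]}

\begin{document}

\title{Symmetric stress equilibration and constant-free, degree-robust\\ a posteriori error estimation for linear elasticity}
\author{Claude}
\date{Autonomous unpublished manuscript}
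\maketitle

\begin{abstract}
We analyze an equilibration procedure for Taylor--Hood approximations of (nearly) incompressible linear elasticity in two and three dimensions. Two problems are solved on the barycentric refinement of each vertex patch. One produces an exactly symmetric equilibrated stress, the other a displacement correction. The resulting estimator bounds the energy norm of the error from above with constant one: no Korn or inf-sup constant, local or global, enters. It is locally efficient with a constant independent of the polynomial degree and of the Lam\'e parameters. If every element has an interior vertex (with one more condition on the traction boundary for the lowest order in three dimensions), the lower bound holds in the same energy norm as the upper bound, up to data oscillation. The main tool is a proof that the Taylor--Hood pair on an interior vertex patch and the Scott--Vogelius pair on a barycentric split are inf-sup stable uniformly in the polynomial degree, in every dimension.
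\end{abstract}

\section{Introduction}

The subject of this paper is guaranteed error control for the displacement-pressure formulation of linear elasticity, discretized by continuous piecewise polynomials of degree $k+1$ for the displacement and $k$ for the pressure. For this Taylor--Hood pair, Bertrand, Kober, Moldenhauer and Starke \cite{BKMS} constructed a weakly symmetric equilibrated stress and derived an upper bound for the energy norm of the error which remains valid in the incompressible limit. Their result leaves three points open. The upper bound contains the Korn and dev-div constants of the vertex patches, which have to be estimated separately. Efficiency is proved by norm equivalence in finite dimensions, so its constant depends on $k$. Finally, the lower bound involves the $L^2$ norm of the pressure error, which is absent from the energy norm when $\lambda=\infty$.

We settle all three points with a different reconstruction. Our locally computed estimator $\eta$ satisfies
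\[
 \en{(u-u_h,p-p_h)}\le\eta\le C\bigl(\en{(u-u_h,p-p_h)}+\text{data oscillation}\bigr),
\]
where $C$ depends only on the shape regularity of the triangulation. The first inequality is Theorem~\ref{thm-upper}. The second one holds locally, under a mesh condition of the kind needed for the stability of the discretization itself (Theorem~\ref{thm-lower}). Without that condition it holds with the pressure error added, still uniformly in $k$ and $\lambda$.

Equilibration goes back to \cite{PS}, and we use the vertex-patch form of \cite{BS}. Its robustness in the degree was established for the Poisson equation in \cite{BPS,EV,CFV}. For elasticity, symmetric reconstructions of fixed degree are found in \cite{NWW,AR}. Degree-robust estimators were obtained in \cite{DM} by giving up symmetry, and for the Stokes system in \cite{CHTV}. In both cases the upper bound contains a stability constant of the continuous problem. Recently, Ding and Li \cite{DL} gave a guaranteed, degree-robust and $\lambda$-robust estimator for the stress error of the Hu--Zhang mixed method in two dimensions. Lower bounds without the pressure error were proved in \cite{LM} for pressure-robust Stokes discretizations, a class to which the Taylor--Hood pair does not belong. Correcting the divergence on barycentrically refined vertex patches is an idea from \cite{KZ}, and the use of a stable Stokes pair to control the anti-symmetric stress follows \cite{BBF}.

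The difficulty is that degree robustness requires inf-sup constants for Stokes pairs that are independent of $k$. For triangles such bounds are due to Ainsworth and Parker \cite{AP}. For tetrahedra we know only of results for each fixed degree, such as \cite{Bof,GN}. Theorem~\ref{thm-infsup} provides uniform bounds in all dimensions. Its proof uses the regularized Poincar\'e operators of \cite{CM} and the local operators of the bubble transform of Falk and Winther \cite{FW}. To these we add an explicit way of imposing boundary conditions at a corner, and a partition of unity argument that does not raise the degree.

Section~\ref{sec-form} fixes the discretization and the conditions on the reconstruction, and Section~\ref{sec-local} localizes them. The inf-sup estimates are proved in Section~\ref{sec-infsup} and applied to the local problems in Section~\ref{sec-wellposed}. Section~\ref{sec-upper} derives the upper bound. Section~\ref{sec-pressure} estimates the pressure error on vertex patches, which leads to the efficiency result in Section~\ref{sec-lower}.

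\section{Displacement-pressure formulation and symmetric stress reconstruction}
\label{sec-form}

Let $\Omega\subset\R^d$, $d\in\{2,3\}$, be a bounded Lipschitz polytope with a conforming simplicial triangulation $\cT_h$. The boundary parts $\Gamma_D\ne\emptyset$ and $\Gamma_N$ are unions of closed sides (edges or faces) and cover $\partial\Omega$ without sharing a side. Put $V=H^1_{\Gamma_D}(\Omega)^d$, and let $\mu>0$ and $0<\lambda\le\infty$. The exact solution $(u,p)\in V\times L^2(\Omega)$ satisfies
\begin{equation}\label{eq-problem}
 2\mu(\eps(u),\eps(v))+(p,\div v)=(f,v)+\langle g,v\rangle_{\Gamma_N},\qquad
 (\div u-p/\lambda,q)=0
\end{equation}
for all $(v,q)\in V\times L^2(\Omega)$. For $k\ge1$, let $V_h\subset V$ and $Q_h$ be the spaces of continuous piecewise polynomials of degree $k+1$ and $k$. Let $(u_h,p_h)\in V_h\times Q_h$ satisfy \eqref{eq-problem} for all test functions in $V_h\times Q_h$. As in \cite{BKMS}, $f$ and $g$ are taken to be piecewise polynomials of degree at most $k$; other data are discussed in Section~\ref{sec-upper}.

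We write $\cP_h^m$ for the elementwise or sidewise $L^2$ projection onto polynomials of degree $m$, and $h_T$ for the diameter of $T$. The symbol $\lesssim$ hides constants that depend only on $d$ and the shape regularity. They never depend on $k$, $\mu$, $\lambda$ or the mesh size.

Set $e=u-u_h$, $\pi=p-p_h$, $\sigma_h=2\mu\eps(u_h)+p_hI$ and $r_h=\div u_h-p_h/\lambda$. The residual is
\begin{equation}\label{eq-res}
 R(v)=(f,v)+\langle g,v\rangle_{\Gamma_N}-(\sigma_h,\eps(v))=2\mu(\eps(e),\eps(v))+(\pi,\div v),\qquad v\in V,
\end{equation}
and we have
\begin{equation}\label{eq-galerkin}
 R=0\text{ on }V_h,\qquad r_h\perp Q_h,\qquad \div e-\pi/\lambda=-r_h .
\end{equation}
The energy and compliance norms are
\[
 \en{(v,q)}^2=2\mu\|\eps(v)\|^2+\frac1\lambda\|q\|^2,\qquad
 \|\tau\|_\cA^2=\frac{\|\dev\tau\|^2}{2\mu}+\frac{\|\tr\tau\|^2}{d(2\mu+d\lambda)}\le\frac{\|\tau\|^2}{2\mu},
\]
where $\dev\tau=\tau-(\tr\tau)I/d$. A subscript restricts a norm to a subdomain. The last identity in \eqref{eq-galerkin} gives, on every element,
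\begin{equation}\label{eq-rh}
 \min\{\mu,\lambda\}\,\|r_h\|_T^2\lesssim\en{(e,\pi)}_T^2 .
\end{equation}

We look for a \emph{symmetric} tensor field $\sigma_h^\Delta$ and a displacement $w_h\in V$ such that
\begin{equation}\label{eq-conditions}
 (\sigma_h^\Delta,\eps(v))=R(v)\quad\text{for all }v\in V,\qquad\qquad \div w_h=r_h\quad\text{if }\lambda=\infty .
\end{equation}
The first condition says that $\sigma_h+\sigma_h^\Delta$ is a symmetric $H(\div)$ stress in equilibrium with $f$ and $g$.

\section{Local equilibration procedure}
\label{sec-local}

Let $\phi_z$ be the hat function of a vertex $z$ and $\omega_z$ its patch. For $d=3$ we make the assumption under which degree robustness is known for the Poisson equation \cite[Sect.~2.1]{CFV}: each $\omega_z$ is a Lipschitz domain, and both the union of the Dirichlet sides containing $z$ and its complement in $\partial\omega_z$ are connected, with Lipschitz boundaries. This is needed only for the cited estimate \eqref{eq-flux}.

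The barycentric refinement splits each element into $d+1$ simplices by joining its vertices to its barycenter. On this refinement of $\omega_z$ we define two spaces:
\begin{itemize}
\item $\Sigma_z$, the symmetric tensor fields that are piecewise polynomial of degree $k+2$, with no continuity imposed;
\item $W_z$, the continuous vector fields that are piecewise polynomial of degree $k+2$ and vanish on $\partial\omega_z$.
\end{itemize}
Further, $V_z$ denotes the space of those $v\in H^1(\omega_z)^d$ that vanish on the Dirichlet sides containing $z$. Then $\phi_zv\in V$ for $v\in V_z$, and integration by parts gives
\begin{equation}\label{eq-localres}
 R(\phi_zv)=\sum_{T\ni z}(\phi_z(f+\div\sigma_h),v)_T-\sum_{S\ni z,\ S\not\subset\Gamma_D}\langle\phi_z\jump{\sigma_hn},v\rangle_S .
\end{equation}
Here $\jump{\sigma_hn}$ is the jump on interior sides and $\sigma_hn-g$ on $\Gamma_N$. All data in \eqref{eq-localres} have degree at most $k+1$.

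The local stress $\sigma_z\in\Sigma_z$ minimizes $\|\sigma_z\|_{\omega_z}$ subject to
\begin{equation}\label{eq-localstress}
 (\sigma_z,\eps(v))_{\omega_z}=R(\phi_zv)\qquad\text{for all }v\in V_z .
\end{equation}
This is a finite set of linear conditions on the piecewise divergence and the normal jumps of $\sigma_z$. The local displacement $w_z\in W_z$ minimizes
\begin{equation}\label{eq-localdisp}
 \mathcal J_z(w)=2\mu\|\eps(w)\|_{\omega_z}^2+\lambda\|\div w-\phi_zr_h\|_{\omega_z}^2 .
\end{equation}
For $\lambda=\infty$, the last term is replaced by the constraint $\div w=\phi_zr_h$. After extension by zero, the sums $\sigma_h^\Delta=\sum_z\sigma_z$ and $w_h=\sum_zw_z$ over all vertices satisfy \eqref{eq-conditions}, because $\sum_z\phi_z=1$.

\section{Degree-independent inf-sup estimates on vertex patches}
\label{sec-infsup}

In this section $d\ge2$ is arbitrary. Let $\cK$ be a shape-regular conforming triangulation of a domain $\omega$ whose simplices all share a vertex $c$ interior to $\omega$. By scaling, $\omega$ has diameter one. Vertex $i$ has position $x_i$ and hat function $\phi_i$, and subsimplices are identified with their vertex sets. Let $V_{k+1}(\cK)$ consist of the continuous vector fields of piecewise degree $k+1$ that vanish on $\partial\omega$. We treat two pressure spaces simultaneously:
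\begin{itemize}
\item[(TH)] $Q_k(\cK)$ consists of the continuous piecewise polynomials of degree $k$;
\item[(SV)] $\cK$ is the barycentric split of one simplex, and $Q_k(\cK)$ consists of all piecewise polynomials of degree $k$.
\end{itemize}

We use the following result of \cite[Sects.~3 and 4]{CM}. On a shape-regular simplex $K$ there are linear operators $J$ and $J'$, which raise the polynomial degree by at most one, such that $\div Jq=q$, $J'\nabla q-q$ is constant for $q\in L^2(K)$, and
\begin{equation}\label{eq-CM}
 h_K^{-1}\|Jq\|_K+\|\nabla Jq\|_K\lesssim\|q\|_K,\qquad \|Jq\|_K\lesssim\|q\|_{-1,K},\qquad\|J'v\|_K\lesssim\|v\|_{-1,K}.
\end{equation}
Here $\|\cdot\|_{-1,K}$ is the norm dual to $\|\nabla\cdot\|_K$ on $H^1_0(K)$.

\begin{lemma}\label{lem-corner}
Let $a$ be a vertex of $K\in\cK$, and let $q\in P_k(K)$ vanish on the $d$ sides of $K$ that contain $a$. Then there is $v\in P_{k+1}(K)^d$, vanishing on the same sides, with $\div v=q$ and $\|v\|_{H^1(K)}\lesssim\|q\|_K$.
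\end{lemma}

\begin{proof}
By a Piola transformation, we may assume $K=\{\xi:\xi_j\ge0,\ \sum_j\xi_j\le1\}$ and $x_a=0$. Then $q$ is divisible by $\xi_1\cdots\xi_d$. Write $y[t]$ for the function $y$ with its argument $\xi_j$ replaced by $t$, and define
\[
 M_jy=y+\int_0^1(2t-6t^2)\,y[t\xi_j]\,dt,\qquad M_j'y=y+\int_0^1(2-6t)\,y[t\xi_j]\,dt .
\]
These operators are bounded on $L^2(K)$ and $H^1(K)$, since $\|y[t\xi_j]\|_K\le t^{-1/2}\|y\|_K$. They multiply the monomial $\xi^s$ by $m(s_j)$ and $m(s_j-1)$, respectively, where
\[
 m(s)=\frac{s(s+1)}{(s+2)(s+3)},\qquad\frac1{m(s)}=1-\frac2{s+1}+\frac6s .
\]
Hence they commute with each other and preserve the degree. Their values vanish on $\{\xi_j=0\}$. Moreover, $\partial_jM_j'=M_j\partial_j$, and $\partial_lM_j=M_j\partial_l$ for $l\ne j$.

For a polynomial $y$ divisible by $\xi_j$, put
\[
 N_jy=y-2\int_0^1y[t\xi_j]\,dt-6\int_{\xi_j}^{1-\sum_{l\ne j}\xi_l}y[t]\,\frac{dt}t .
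\]
Then $N_j\xi^s$ equals $\xi^s/m(s_j)$ plus a polynomial of degree at most $|s|$ that is independent of $\xi_j$. Thus $N_j$ does not raise the degree, and $M_jN_jy=y$. Also, $N_j$ preserves divisibility by $\xi_l$ for $l\ne j$. Hardy's inequality on lines in direction $j$ gives $\|N_jy\|_K\lesssim\|y\|_K$.

Set $w=JN_d\cdots N_1q$ and $v_l=M_l'\prod_{j\ne l}M_j\,w_l$. Then $v$ vanishes on all coordinate hyperplanes and $\div v=M_1\cdots M_d\div w=q$. The bound follows from \eqref{eq-CM}.
\end{proof}

For a set $E$ of vertices, write $\rho_E=1-\sum_{i\in E}\phi_i$. The formula in the next proof is that of the bubble transform \cite{FW}.

\begin{lemma}\label{lem-lift}
Let $E$ be a proper subsimplex of $K\in\cK$, and let $E_0\subset E$ contain at most one vertex. Suppose that $r\in P_k(K)$, $k\ge1$, vanishes on every nonempty subsimplex $F$ with $E_0\subset F\subsetneq E$. Then there is a polynomial $G$ of degree at most $k$ in the variables $\phi_i$, $i\in E$, which equals $r$ on $E$, is divisible by $\phi_i$ for every $i\in E\setminus E_0$, and satisfies
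\[
 \|G\|_{K'}+\|\rho_E\nabla G\|_{K'}\lesssim\|r\|_K\qquad\text{for all }K'\in\cK\text{ containing }E .
\]
\end{lemma}

\begin{proof}
Let $\theta$ be a smooth function with integral one and compact support in the interior of $K$, obtained from a fixed one on the reference simplex. Define
\[
 A_Fr=\int_K\theta(y)\,r\Bigl(\sum_{i\in F}\phi_ix_i+\rho_Fy\Bigr)dy,\qquad
 G=\sum_{E_0\subset F\subset E}(-1)^{|E\setminus F|}\,\frac{\rho_E}{\rho_F}\,A_Fr .
\]
The function $A_Fr$ is a polynomial of degree at most $k$ in $\phi_i$, $i\in F$, and equals $r$ on $F$. For the nonempty $F\ne E$ in the sum it is therefore divisible by $\rho_F$. For $F=\emptyset$ it is constant and $\rho_F=1$. So $G$ has degree at most $k$. On $E$ we have $\rho_E=0$, and only the term $F=E$ survives. If $i\in E\setminus E_0$ and $\phi_i=0$, the terms for $F\not\ni i$ and $F\cup\{i\}$ cancel. This proves the algebraic claims.

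For an interior point $x$ of $K$, the simplex $K_x=\sum_{i\in F}\phi_i(x)x_i+\rho_F(x)K$ lies in $K$ and contains $x$. Taking the argument of $r$ as the integration variable and differentiating the kernel gives
\[
 |A_Fr(x)|+\rho_F(x)|\nabla A_Fr(x)|\lesssim\rho_F(x)^{-d}\int_{K_x}|r|\lesssim\mathcal Mr(x),
\]
where $\mathcal Mr$ is the Hardy--Littlewood maximal function of $r$ extended by zero. Since $\rho_E\le\rho_F$ and $|\nabla(\rho_E/\rho_F)|\lesssim1/\rho_F$, we obtain $|G|+\rho_E|\nabla G|\lesssim\mathcal Mr$. The $L^2$ boundedness of $\mathcal M$ proves the estimate on $K$. An affine bijection $K\to K'$ that fixes $E$ pointwise preserves $G$ and $\rho_E$, which proves it on $K'$.
\end{proof}

We now invert the divergence around one vertex $a$ of $\cK$. In this section, $\omega_a$ is the union of the simplices of $\cK$ containing $a$.

\begin{lemma}\label{lem-cone}
For $k\ge1$ and $q\in Q_k(\cK)$, there is a continuous vector field $w_a$ on $\omega_a$, of piecewise degree $k+1$, which vanishes on all sides in $\partial\omega$ containing $a$ and satisfies $\div w_a=q$ on $\omega_a$ and $\|w_a\|_{H^1(\omega_a)}\lesssim\|q\|_{\omega_a}$.
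\end{lemma}

\begin{proof}
Consider the subsimplices $E\ni a$ of dimension less than $d$. Call $E$ \emph{inner} if $c\in E$, and \emph{outer} otherwise. The outer ones lie in $\partial\omega$. We visit first the outer and then the inner subsimplices, each group by increasing dimension. For each $E$ we construct a field $v_E$ with the continuity, degree, boundary values and bound required of $w_a$, and we replace $q$ by $q-\div v_E$. We maintain two properties: each polynomial $q|_K$ vanishes on the subsimplices of $K$ already visited, and in case (TH) the function $q$ is continuous on $\omega_a$.

\emph{Step 1: the form of $v_E$.} For $K\supset E$, Lemma~\ref{lem-lift} with $E_0=\{a\}$ applies to $q|_K$ and gives a function $G_K$. It is continuous on $\omega_a$ and vanishes on every simplex or subsimplex through $a$ that does not contain $E$. Set
\[
 v_E=G_KX\ \text{ for one arbitrary }K\supset E\quad\text{(TH)},\qquad
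 v_E=\sum_{K\supset E}G_KX_K\quad\text{(SV)}.
\]
Here $X$ and $X_K$ are continuous piecewise linear vector fields such that, on every $K'\supset E$,
\[
 |X|\lesssim\rho_E,\quad\div X=1,\qquad|X_K|\lesssim\rho_E,\quad\div X_K=\delta_{KK'} .
\]
These properties give $\|v_E\|_{H^1(\omega_a)}\lesssim\|q\|_{\omega_a}$, and $\div v_E=q$ on $E$ from each adjacent simplex. It remains to choose the fields so that the other requirements hold. Below, $G$ stands for any of the $G_K$.

\emph{Step 2: outer $E$.} Take $X=\phi_c(x_c-x_a)$ and $X_K=\phi_cb_K$, where $b_K\cdot\nabla\phi_c|_{K'}=\delta_{KK'}$ for all $K'\ni a$. Such vectors $b_K$ exist in case (SV), since these $d$ gradients are normal to the $d$ sides of the unsplit simplex through $a$. The fields vanish on $\partial\omega$, and so does $v_E$. On a subsimplex visited earlier, both $G$ and the fields vanish, and hence $\div v_E=0$ there. In case (TH), $\div v_E=G-\phi_c\,\partial G/\partial\phi_a$ is continuous.

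\emph{Step 3: inner $E$.} Let $L$ be the set of vertices $j\notin E$ of the simplices containing $E$. We use fields of the form
\[
 Y=\sum_{j\in L}\alpha_j\phi_j(x_j-x_a),\qquad\text{with }\div Y=\sum_{j\in K'\setminus E}\alpha_j\ \text{ on }K'\supset E .
\]
For $X$, take $\alpha_j=1/(d+1-|E|)$. In case (SV) we have $|L|=d+2-|E|\ge2$, and each $K\supset E$ omits exactly one vertex $j_K\in L$, a different one for each $K$. For $X_K$, take $\alpha_j=1/(|L|-1)-\delta_{j,j_K}$. On $K'\supset E$,
\[
 \div(GY)=G\div Y-\Bigl(\sum_{j\in L}\alpha_j\phi_j\Bigr)\frac{\partial G}{\partial\phi_a},
\]
and $GY=0$ on the other simplices. The right-hand side is divisible by $\phi_i$ for all $i\in E\setminus\{a\}$. It therefore vanishes on the subsimplices visited earlier, none of which contains $E$. In case (TH), $\div v_E=G-\rho_E(\partial G/\partial\phi_a)/(d+1-|E|)$ on all of $\omega_a$, which is continuous. If $a\ne c$, then $v_E$ has the factor $\phi_c$ and vanishes on $\partial\omega$. If $a=c$, there is no boundary condition.

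\emph{Step 4.} After boundedly many replacements, each $q|_K$ vanishes on all sides of $K$ through $a$. Apply Lemma~\ref{lem-corner} on each $K\ni a$. The resulting fields vanish on these sides, so they fit together continuously. Adding all the $v_E$ to them gives $w_a$.
\end{proof}

\begin{theorem}\label{thm-infsup}
In both cases (TH) and (SV), for all $k\ge1$ and all $q\in Q_k(\cK)$ with mean value zero,
\[
 \|q\|_\omega\lesssim D(q):=\sup_{0\ne v\in V_{k+1}(\cK)}\frac{(q,\div v)_\omega}{\|\nabla v\|_\omega}.
\]
\end{theorem}

\begin{proof}
\emph{Step 1: gluing without raising the degree.} With $w_a$ from Lemma~\ref{lem-cone}, define
\[
 \tilde w_a=w_a-\frac1{k+1}\bigl((x-x_a)\cdot\nabla\bigr)w_a,\qquad v=\sum_a\phi_a\tilde w_a .
\]
By Euler's identity, $\tilde w_a$ has piecewise degree $k$. The vector $x-x_a$ is tangent to every subsimplex that contains $x$ and $a$. So $\tilde w_a$ is continuous on $\omega_a$ and vanishes on the sides in $\partial\omega$ through $a$. Hence $v\in V_{k+1}(\cK)$.

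On each simplex,
\[
 \nabla\tilde w_a=\frac k{k+1}\nabla w_a-\frac1{k+1}\bigl((x-x_a)\cdot\nabla\bigr)\nabla w_a,\qquad
 \phi_a(x-x_a)=\sum_{j\ne a}\phi_a\phi_j(x_j-x_a).
\]
Polynomials $y$ of degree $k$ satisfy the Legendre inequality $\int_0^lt(l-t)|y'|^2\,dt\le k(k+1)\int_0^l|y|^2\,dt$. Applied on lines parallel to $x_j-x_a$, it gives
\[
 \|\phi_a\phi_j(x_j-x_a)\cdot\nabla y\|_K\le(k+1)\|y\|_K\qquad\text{for }y\in P_k(K).
\]
Taking for $y$ the entries of $\nabla w_a$, we conclude that $\|\nabla v\|_\omega\lesssim\|q\|_\omega$.

Next, $\div\tilde w_a=(kq-(x-x_a)\cdot\nabla q)/(k+1)$ and $\sum_a\phi_a(x-x_a)=0$. Therefore
\begin{equation}\label{eq-parametrix}
 \div v=\frac k{k+1}\,q+b+b',\qquad b=\sum_a\nabla\phi_a\cdot w_a,\qquad b'=\sum_a\nabla\phi_a\cdot(\tilde w_a-w_a),
\end{equation}
with $\|b\|_{H^1(K)}\lesssim\|q\|_\omega$ for every $K$, and $\|b'\|_\omega\lesssim\|q\|_\omega/k$.

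\emph{Step 2: large $k$.} On the reference simplex, polynomials vanishing on the boundary are dense in $H^1_0$. So the increasing spaces $\div(P_m^d\cap (H_0^1)^d)$ have dense union in the mean-free $L^2$ functions. The orthogonal projections onto them converge to the identity uniformly on compact sets, in particular on the unit ball of mean-free $H^1$ functions.

Let $\bar b$ be the mean of $b$ over $\omega$. Choose a combination $v^0$ of normal side bubbles (of degree $d$), along a spanning tree of the adjacency graph of $\cK$, such that $b-\bar b-\div v^0$ has mean zero on each $K$. This remainder is bounded in $H^1(K)$ by a multiple of $\|q\|_\omega$, and we apply the preceding observation to it on each $K$. We obtain a degree $m$, depending only on $d$ and the shape regularity, and $v'\in V_m(\cK)$ with
\[
 \|b-\bar b-\div v'\|_\omega\le\tfrac14\|q\|_\omega,\qquad\|\nabla v'\|_\omega\lesssim\|q\|_\omega .
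\]
For $k+1\ge m$, multiply \eqref{eq-parametrix} by $q$ and integrate. Since $(q,\bar b)_\omega=0$, this yields
\[
 \Bigl(\frac k{k+1}-\frac14-\frac Ck\Bigr)\|q\|_\omega^2\le(q,\div(v-v'))_\omega\lesssim D(q)\|q\|_\omega .
\]
The claim follows for all $k\ge k_0$, where $k_0$ depends only on $d$ and the shape regularity.

\emph{Step 3: $k<k_0$.} Now the constants may depend on $k$. In case (SV), the estimate for each fixed $k$ is \cite[Theorem~3.1]{GN}. In case (TH) we use the classical test function
\[
 v=-\sum_{j\ne c}\phi_c\phi_j\bigl((x_j-x_c)\cdot\nabla q\bigr)(x_j-x_c)\in V_{k+1}(\cK).
\]
Norm equivalence on each simplex gives $(q,\div v)_\omega=-(\nabla q,v)_\omega\gtrsim\|\nabla q\|_\omega^2$ and $\|\nabla v\|_\omega\lesssim\|\nabla q\|_\omega$. Poincar\'e's inequality completes the proof.
\end{proof}

The following consequence is not needed below, but is of independent interest.

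\begin{corollary}
Let $d\in\{2,3\}$, and let every element of $\cT_h$ have a vertex in the interior of $\Omega$. Then the inf-sup constant of the Taylor--Hood pair in $H_0^1(\Omega)^d\times L^2(\Omega)/\R$ has a positive lower bound that depends only on $\Omega$ and the shape regularity, for all $k\ge1$.
\end{corollary}

\begin{proof}
For $k=1$ and $d=3$ see \cite{Bof}, so let $k+1\ge d$. Let $q\in Q_h$ have mean zero, and let $D_\Omega(q)$ be the global analogue of $D(q)$. Adding the scaled maximizers in Theorem~\ref{thm-infsup} over all interior vertices gives $\|q-\cP_h^0q\|\lesssim D_\Omega(q)$. Choose $v\in H^1_0(\Omega)^d$ with $\div v=q$ and $\|\nabla v\|\le C_\Omega\|q\|$. Its Bernardi--Raugel interpolant $v_h$ \cite{BR} has degree $d$, is $H^1$ stable, and preserves the element means of the divergence. Hence
\[
 \|q\|^2=(q,\div v_h)+(q-\cP_h^0q,\div(v-v_h))\lesssim C_\Omega D_\Omega(q)\|q\|.\qedhere
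\]
\end{proof}

\section{Well-posedness and stability of the local problems}
\label{sec-wellposed}

We return to the setting of Section~\ref{sec-local}. Each patch $\omega_z$ consists of boundedly many elements connected through sides. Its Poincar\'e and Friedrichs constants are therefore controlled by the shape regularity.

\begin{lemma}\label{lem-div}
Let $r$ be piecewise polynomial of degree $m\ge2$ on $\omega_z$, with mean value zero. Then there is a continuous vector field $w$, of piecewise degree $m+1$ on the barycentric refinement, with $w=0$ on $\partial\omega_z$, $\div w=r$ and $\|\nabla w\|_{\omega_z}\lesssim\|r\|_{\omega_z}$. The mean value condition can be dropped if $w$ is allowed to be nonzero on one given side $S_0\subset\partial\omega_z$.
\end{lemma}

\begin{proof}
Normal side bubbles have degree $d\le m+1$. Using them along a spanning tree, and on $S_0$ if necessary, we reduce to the case that $r$ has mean zero on each element. In case (SV), the divergence maps $V_{m+1}(\cK)$ into the mean-free part of $Q_m(\cK)$. So Theorem~\ref{thm-infsup} provides a bounded right inverse, which we apply on each element.
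\end{proof}

We also need the degree-robust flux lifting, from \cite[Theorem~7]{BPS} for $d=2$ and from \cite[Theorems~2.3 and 2.5]{EV} and \cite[Proposition~3.1 and Corollary~4.1]{CFV} for $d=3$. Applied row by row, it reads as follows. Let $\ell$ be a functional on $V_z$ given, as in \eqref{eq-localres}, by polynomial densities of degree $m$ on the elements and on the non-Dirichlet sides containing $z$. If $z\notin\Gamma_D$, suppose that $\ell$ vanishes on constants. Then there is a tensor field $\tau$, whose rows belong to the Raviart--Thomas space $RT_m(T)\subset P_{m+1}(T)^d$ on each element, such that
\begin{equation}\label{eq-flux}
 (\tau,\nabla v)_{\omega_z}=\ell(v)\quad\text{for all }v\in V_z,\qquad
 \|\tau\|_{\omega_z}\lesssim\sup_{v\in V_z,\ \|\nabla v\|_{\omega_z}=1}\ell(v).
\end{equation}

\begin{proposition}\label{prop-local}
Both local problems have unique solutions, and
\begin{equation}\label{eq-localbounds}
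 \|\sigma_z\|_{\omega_z}\lesssim\mu\|\eps(e)\|_{\omega_z}+\|\pi-\alpha_z\|_{\omega_z},\qquad
 \mathcal J_z(w_z)\lesssim\en{(e,\pi)}_{\omega_z}^2 .
\end{equation}
Here $\alpha_z=0$ if $z\in\Gamma_N$, and $\alpha_z\in\R$ is arbitrary otherwise.
\end{proposition}

\begin{proof}
Both functionals are strictly convex, so it suffices to find admissible fields with these bounds.

\emph{Step 1: a nonsymmetric stress.} Let $\ell(v)=R(\phi_zv)$. If $z\notin\Gamma_D$, then $\phi_zv\in V_h$ for every affine $v$, and $\ell$ vanishes on affine fields by \eqref{eq-galerkin}. Let $\tau$ be given by \eqref{eq-flux} with $m=k+1$. For $z\notin\Gamma_N$ we have $\phi_zv\in H^1_0(\omega_z)^d$. Thus, in all cases,
\[
 \ell(v)=\bigl(2\mu\eps(e)+(\pi-\alpha_z)I,\nabla(\phi_zv)\bigr)_{\omega_z}.
\]
If $z\notin\Gamma_D$, we may assume that $v$ has mean zero. The Poincar\'e or Friedrichs inequality then gives $\|\nabla(\phi_zv)\|_{\omega_z}\lesssim\|\nabla v\|_{\omega_z}$. So $\tau$ obeys the bound claimed for $\sigma_z$.

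\emph{Step 2: symmetrization.} If $z\notin\Gamma_D$, testing \eqref{eq-flux} with affine fields shows that $\tau$ has mean zero. Otherwise, let $S_0$ be a Dirichlet side containing $z$. Lemma~\ref{lem-div} with $m=k+2$ provides vector fields $Y_{ij}=-Y_{ji}$, with components $Y_{ijl}$, such that $\div Y_{ij}=(\tau_{ij}-\tau_{ji})/2$ and $\|\nabla Y_{ij}\|_{\omega_z}\lesssim\|\tau\|_{\omega_z}$. We use the classical Belinfante--Rosenfeld combination
\[
 \Phi_{ijl}=Y_{ijl}-Y_{ilj}-Y_{jli},\qquad\chi_{ij}=\sum_l\partial_l\Phi_{ijl}.
\]
Since $\Phi_{ijl}-\Phi_{jil}=2Y_{ijl}$, the field $\tau-\chi$ is symmetric and belongs to $\Sigma_z$. Since $\Phi_{ijl}=-\Phi_{ilj}$, the rows of $\chi$ are piecewise divergence-free, and their normal components on a side involve only tangential derivatives of $\Phi$. These normal components are therefore continuous across interior sides and vanish on $\partial\omega_z$, except possibly on $S_0$. Hence $(\chi,\nabla v)_{\omega_z}=0$ for $v\in V_z$. So $\tau-\chi$ satisfies \eqref{eq-localstress}, and $\|\tau-\chi\|_{\omega_z}\lesssim\|\tau\|_{\omega_z}$.

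\emph{Step 3: the displacement.} By \eqref{eq-galerkin}, $\phi_zr_h$ has mean zero. Lemma~\ref{lem-div} with $m=k+1$ gives $w\in W_z$ with $\div w=\phi_zr_h$ and $\mathcal J_z(w)\lesssim\mu\|r_h\|^2_{\omega_z}$. For $\lambda<\infty$ we also have $\mathcal J_z(0)\le\lambda\|r_h\|^2_{\omega_z}$. Now use \eqref{eq-rh}.
\end{proof}

\section{A posteriori error estimation: The guaranteed upper bound}
\label{sec-upper}

The estimator has two contributions on each element,
\begin{equation}\label{eq-estimator}
 \eta_{A,T}=\|\sigma_h^\Delta\|_{\cA,T},\qquad
 \eta_{B,T}=\bigl(2\mu\|\eps(w_h)\|_T^2+\lambda\|\div w_h-r_h\|_T^2\bigr)^{1/2},
\end{equation}
where the last term is omitted for $\lambda=\infty$. We put $\eta_T^2=\eta_{A,T}^2+\eta_{B,T}^2$. The global quantities $\eta_A^2$, $\eta_B^2$ and $\eta^2$ are the sums of the corresponding squares over all elements.

The derivation is a hypercircle argument. Let $s=\lambda(\div w_h-r_h)$ for $\lambda<\infty$, and $s=0$ for $\lambda=\infty$, so that $\en{(w_h,s)}=\eta_B$. By \eqref{eq-galerkin} and \eqref{eq-conditions}, the pair $(v,q)=(e+w_h,\pi+s)$ satisfies $\div v=q/\lambda$. For $\lambda<\infty$, this implies
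\[
 \en{(v,q)}^2=2\mu\|\dev\eps(v)\|^2+\frac{2\mu+d\lambda}{d}\|\div v\|^2 .
\]
For $\lambda=\infty$, the same holds without the last term, and $\div v=0$. Using \eqref{eq-res}, \eqref{eq-conditions} and the Cauchy--Schwarz inequality, we bound the energy inner product of $(e,\pi)$ and $(v,q)$ by
\begin{align*}
 2\mu(\eps(e),\eps(v))+\frac1\lambda(\pi,q)=R(v)
 &=(\dev\sigma_h^\Delta,\dev\eps(v))+\frac1d(\tr\sigma_h^\Delta,\div v)\\
 &\le\eta_A\en{(v,q)} .
\end{align*}
Expanding $\eta_B^2=\en{(v,q)-(e,\pi)}^2$ now gives
\[
 \en{(e,\pi)}^2=\eta_B^2+2R(v)-\en{(v,q)}^2\le\eta_B^2+2\eta_A\en{(v,q)}-\en{(v,q)}^2\le\eta_B^2+\eta_A^2 .
\]
We have thus proved the following result.

\begin{theorem}\label{thm-upper}
For all $k\ge1$, $\mu>0$ and $0<\lambda\le\infty$, the estimator \eqref{eq-estimator} satisfies
\[
 \en{(u-u_h,p-p_h)}^2\le\sum_{T\in\cT_h}\eta_{A,T}^2+\sum_{T\in\cT_h}\eta_{B,T}^2 .
\]
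\end{theorem}

For general square-integrable data, replace $\phi_zf$ and $\phi_zg$ in \eqref{eq-localres} by their projections onto polynomials of degree $k+1$. The values of the local functionals on affine fields do not change, so the local problems remain solvable. Then $R(v)=(\sigma_h^\Delta,\eps(v))+O(v)$ with
\[
 O(v)=(f-\cP_h^{k+1}f,v)+\langle g-\cP_h^{k+1}g,v\rangle_{\Gamma_N}.
\]
The same derivation gives $\en{(e,\pi)}^2\le(\eta_A+\|O\|_*)^2+\eta_B^2$, where $\|\cdot\|_*$ is dual to $\sqrt{2\mu}\,\|\eps(\cdot)\|$ on $V$.

\section{Vertex-patch estimates for the pressure error}
\label{sec-pressure}

The first bound in \eqref{eq-localbounds} still contains the pressure error. We show that, up to a constant function and data oscillation, this error is locally dominated by the energy error. For a union $U$ of elements, define
\[
 \osc_U^2=\sum_{T\subset U}\frac{h_T^2}{k^2}\|f-\cP_h^{k-1}f\|_T^2,\qquad
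 \delta_U^2=\mu\en{(e,\pi)}_U^2+\osc_U^2 .
\]
For $\lambda\le\mu$ we trivially have $\|\pi\|_U\le\delta_U$. So we assume $\lambda\ge\mu$ in this section, and \eqref{eq-rh} gives $\mu\|r_h\|_T\lesssim\delta_T$. With $f_h=\cP_h^{k-1}f$, the standard $hp$ approximation estimate yields
\begin{equation}\label{eq-osc}
 (f-f_h,v)_T\lesssim\osc_T\|\nabla v\|_T\qquad\text{for }v\in H^1(T)^d .
\end{equation}

\begin{lemma}\label{lem-jump}
There is a piecewise polynomial $q$ of degree $k$ with $\|\pi-q\|_T\lesssim\delta_T$ for all $T$, and with the following property. On each interior side $S=T\cap T'$, the jump $\jump{q}$ is the restriction of a polynomial $r\in P_k(T)$ with $\|r\|_T\lesssim\delta_{T\cup T'}$.
\end{lemma}

\begin{proof}
\emph{Step 1: approximation.} The exact stress $\sigma=\sigma_h+2\mu\eps(e)+\pi I$ satisfies $-\div\sigma=f$. On $T$, the field $F=-f_h-\div\sigma_h$ has degree $k-1$, and
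\[
 \nabla\pi-F=-2\mu\div\eps(e)-(f-f_h).
\]
Thus $\|\nabla\pi-F\|_{-1,T}\lesssim\delta_T$. By \eqref{eq-CM}, $q|_T=J'F+\text{const}$ satisfies $\|\pi-q\|_T\lesssim\delta_T$ for a suitable constant.

\emph{Step 2: the normal stress.} We now have $\|\sigma-\sigma_h-qI\|_T\lesssim\delta_T$. Hence the field $F'=f_h+\div(\sigma_h+qI)$, of degree $k-1$, satisfies $\|F'\|_{-1,T}\lesssim\delta_T$. Define $\tau=JF'$ row by row on each element, and put $\Theta=\sigma_h+qI-\tau$. Then $\tau$ and $\Theta$ have degree $k$, and
\[
 \div\Theta=-f_h\ \text{ on }T,\qquad\|\tau\|_T+\|\sigma-\Theta\|_T\lesssim\delta_T .
\]
Let $n$ be the normal of $S$ and $j=\jump{n\cdot\Theta n}\in P_k(S)$. For $\psi$ in $H^1_0$ of the interior of $T\cup T'$, integration by parts and \eqref{eq-osc} give
\begin{equation}\label{eq-j}
 \langle j,\psi\rangle_S=(\Theta-\sigma,\nabla(\psi n))+(f-f_h,\psi n)\lesssim\delta_{T\cup T'}\|\nabla\psi\| .
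\end{equation}

\emph{Step 3: lifting of $j$.} Scale so that $h_T=1$, and choose affine coordinates in which $T=\{(\xi,t):\xi\in(1-t)S,\ 0\le t\le1\}$, with $S$ the reference $(d-1)$-simplex. The traces of the functions $\psi$ form $H^{1/2}_{00}(S)$. So \eqref{eq-j} says that $j$ is the restriction to the interior of $S$ of some $\tilde j\in H^{-1/2}(\R^{d-1})$ with norm $\lesssim\delta_{T\cup T'}$. Fix a smooth $\theta$ with integral one and compact support in the interior of $S$, and put
\[
 r_0(\xi,t)=\int_S\theta(y)\,j(\xi+ty)\,dy .
\]
Then $r_0\in P_k(T)$ and $r_0=j$ on $S$. For $t>0$, the argument of $j$ stays in the interior of $S$, so $j$ can be replaced by $\tilde j$. Plancherel's theorem and $\int_0^1|\hat\theta(t\zeta)|^2\,dt\lesssim(1+|\zeta|)^{-1}$ give $\|r_0\|_T\lesssim\delta_{T\cup T'}$.

\emph{Step 4: the jump of $q$.} The pressure $p_h$ and the tangential derivatives of $u_h$ are continuous across $S$. Therefore $\jump{n\cdot\eps(u_h)n}=\jump{\div u_h}=\jump{r_h}$, and
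\[
 \jump{q}=j-2\mu\jump{r_h}+\jump{n\cdot\tau n}.
\]
The right-hand side is a sum of traces of polynomials of degree $k$ on $T$ or $T'$, each with $L^2$ norm $\lesssim\delta_{T\cup T'}$. Those on $T'$ are carried to $T$ by the affine bijection that fixes $S$ pointwise.
\end{proof}

\begin{proposition}\label{prop-pressure}
For every vertex $c$ in the interior of $\Omega$, we have $\min_{\alpha\in\R}\|\pi-\alpha\|_{\omega_c}\lesssim\delta_{\omega_c}$.
\end{proposition}

\begin{proof}
Let $\cK$ be the triangulation of $\omega_c$, and let $q$ be as in Lemma~\ref{lem-jump}. Call a polynomial on a subsimplex $E$ \emph{small} if it is the restriction of some $r\in P_k(K)$, $K\supset E$, with $\|r\|_K\lesssim\delta_{\omega_c}$. The choice of $K$ does not matter, by affine bijections fixing $E$. Any two simplices $K,K'\supset E$ are joined by a chain in which neighbors share a side containing $E\cup\{c\}$. By Lemma~\ref{lem-jump}, the restriction of $q|_K-q|_{K'}$ to $E$ is therefore small.

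We make $q$ continuous by induction on $m=0,\dots,d-1$. Suppose that $q$ is single-valued on all subsimplices of dimension less than $m$, and let $E$ have dimension $m$. Fix $K_E\supset E$. For every other $K\supset E$, the restriction of $q|_K-q|_{K_E}$ to $E$ is small and vanishes on the boundary of $E$. Lemma~\ref{lem-lift} with $E_0=\emptyset$ extends it to $G\in P_k(K)$ with $\|G\|_K\lesssim\delta_{\omega_c}$. This $G$ vanishes on all subsimplices of $K$ that do not contain $E$. Subtract $G$ from $q|_K$. Then $q$ becomes single-valued on $E$, its values on the other subsimplices of dimension at most $m$ are unchanged, and all differences remain small.

After boundedly many corrections we reach a continuous $\tilde q$ of piecewise degree $k$ with $\|\pi-\tilde q\|_{\omega_c}\lesssim\delta_{\omega_c}$. For $v\in V_{k+1}(\cK)\subset V_h$, \eqref{eq-res} and \eqref{eq-galerkin} give
\[
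 (\tilde q,\div v)=(\tilde q-\pi,\div v)-2\mu(\eps(e),\eps(v))\lesssim\delta_{\omega_c}\|\nabla v\| .
\]
Theorem~\ref{thm-infsup}, case (TH), applied to $\tilde q$ minus its mean, proves the claim.
\end{proof}

\section{Local efficiency}
\label{sec-lower}

Let $\omega_T$ be the union of the elements that meet $T$. Let $\tilde\omega_T$ be obtained from it by adding two further layers of elements. The mesh condition mentioned in the introduction is the following.
\begin{itemize}
\item[(M)] Every element has a vertex in the interior of $\Omega$. If $d=3$ and $k=1$, then in addition every side $S\subset\Gamma_N$ shares an edge with another side $S'\subset\Gamma_N$ whose outer normal satisfies $n_S\cdot n_{S'}\ge0$.
\end{itemize}
The first part is the usual hypothesis for the Taylor--Hood pair \cite{Bof}. The second part compensates for the absence of face bubbles among the quadratics.

\begin{theorem}\label{thm-lower}
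For all $k\ge1$, $\mu>0$, $0<\lambda\le\infty$ and $T\in\cT_h$,
\begin{equation}\label{eq-lower1}
 \eta_T\lesssim\en{(u-u_h,p-p_h)}_{\omega_T}+\mu^{-1/2}\|p-p_h\|_{\omega_T}.
\end{equation}
If (M) holds, then also
\begin{equation}\label{eq-lower2}
 \eta_T\lesssim\en{(u-u_h,p-p_h)}_{\tilde\omega_T}+\mu^{-1/2}\osc_{\tilde\omega_T}.
\end{equation}
The constants depend only on $d$ and the shape regularity of the triangulation.
\end{theorem}

\begin{proof}
We have $\eta_T^2\le(d+1)\sum_{z\in T}\bigl(\|\sigma_z\|_{\omega_z}^2/(2\mu)+\mathcal J_z(w_z)\bigr)$. So Proposition~\ref{prop-local} gives \eqref{eq-lower1}, and hence \eqref{eq-lower2} for $\lambda\le\mu$. Let $\lambda\ge\mu$ and $\delta=\delta_{\tilde\omega_T}$. It remains to show $\|\pi-\alpha_z\|_{\omega_z}\lesssim\delta$ for each vertex $z$ of $T$ and an admissible $\alpha_z$.

\emph{Step 1: variation of the pressure error.} Let $\pi_K$ be the mean of $\pi$ over an element $K$. By (M) and Proposition~\ref{prop-pressure}, $\|\pi-\pi_K\|_K\lesssim\delta$ for all $K$ that meet $\omega_T$. If two such elements share a side $S=K\cap K'$, we claim that
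\begin{equation}\label{eq-means}
 |K|^{1/2}|\pi_K-\pi_{K'}|\lesssim\delta .
\end{equation}
For $k+1\ge d$, the normal side bubble $v$ of $S$, scaled to maximum one, belongs to $V_h$. Thus $(\pi,\div v)=-2\mu(\eps(e),\eps(v))$. Replacing $\pi$ by its element means in this identity gives $|S|\,|\pi_K-\pi_{K'}|\lesssim\delta\|\nabla v\|$, which is \eqref{eq-means}. For $d=3$ and $k=1$, take $q$ and $r$ from Lemma~\ref{lem-jump}. On $S$,
\[
 \pi_K-\pi_{K'}=r-(q|_K-\pi_K)+(q|_{K'}-\pi_{K'}),
\]
and \eqref{eq-means} follows from the trace inequality for linear polynomials.

Vertex patches are connected through sides. Hence $\|\pi-\pi_K\|_{\omega_y}\lesssim\delta$ for every element $K\subset\omega_T$ and every vertex $y$ of $K$. This settles the case $z\notin\Gamma_N$.

\emph{Step 2: the traction boundary.} Let $z$ lie on a side $S\subset\Gamma_N$ of an element $K$. If $k+1\ge d$, let $v$ be the outer normal side bubble of $S$. Otherwise, let $v=\phi_i\phi_jn_S$, where $i$ and $j$ are the endpoints of the edge provided by (M). In both cases $v\in V_h$, its support lies in the patch of a vertex of $K$, and $\int_\Omega\div v\gtrsim|S|$. Now
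\[
 \pi_K\int_\Omega\div v=-(\pi-\pi_K,\div v)-2\mu(\eps(e),\eps(v))
\]
gives $|K|^{1/2}|\pi_K|\lesssim\delta$. Together with Step 1, this shows $\|\pi\|_{\omega_z}\lesssim\delta$.
\end{proof}

Summing \eqref{eq-lower2} over the elements and using Theorem~\ref{thm-upper}, we obtain under (M) that
\[
 \en{(u-u_h,p-p_h)}\le\eta\le C\bigl(\en{(u-u_h,p-p_h)}+\mu^{-1/2}\osc_\Omega\bigr),
\]
with $C$ depending only on $d$ and the shape regularity. The oscillation vanishes if $f$ is piecewise of degree at most $k-1$, in particular for constant body forces. The constant $C$ is not explicit, because Theorem~\ref{thm-infsup} uses a compactness argument, but it plays no role in computing $\eta$. The local problems are larger than those of \cite{BKMS}, and we make no claim about the degree dependence of the weakly symmetric estimator introduced there.

\end{document}
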